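# A short proof that the greedy server on the circle is stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Customers arrive on a circle as a Poisson process in space and time, and a server of finite speed always travels to the nearest one. Coffman and Gilbert conjectured that the system is stable at every speed when the load is less than one. Rolla and Sidoravicius proved this for exponential, geometric and deterministic service times. We give a short, self-contained proof that covers every service distribution with finite mean. Its main step is a first-moment estimate showing that, with probability bounded below, the greedy server coincides with a server that never turns back.

## 1. Introduction

Customers arrive at rate $\lambda>0$, according to a Poisson process, at independent uniform positions on the circle $\mathbb T=\mathbb R/\mathbb Z$. When the system is empty, the server stands still. Otherwise it chooses the nearest waiting customer, travels there at speed $v>0$ ignoring new arrivals, and serves that customer, who then leaves. The successive service times $T_1,T_2,\dots$ are i.i.d. and independent of the arrivals. The system starts empty, and $\tau$ is the first time at which a departure leaves it empty.

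**Theorem.** *If $\rho:=\lambda\,\mathbb E T_1<1$, then $\mathbb E\tau<\infty$ for every $v>0$.*

**Previous results.** This was conjectured by Coffman and Gilbert [1]. Stability was proved in light traffic by Kroese and Schmidt [6], and for finitely many stations by Foss and Last [2, 3]. It was also proved for the *polling server*, which always travels in one direction [5]. See [7] for a survey.

Rolla and Sidoravicius [8, Theorem 1.1] proved the theorem for exponential, geometric and deterministic service times. They remark that, with extra work, their approach extends to service times having an exponential moment. Theirs is the only previous proof that I know of. It uses a Lyapunov functional, couplings with two systems on the real line, a multi-scale block construction adapted from Foss, Rolla and Sidoravicius [4], and a renewal argument.

**What is new.** The proof below uses none of those four tools, and it assumes no moment of $T_1$ beyond the first. Its main observation concerns backward steps. On the line the server steps backwards infinitely often, and the blocks of [4, 8] are built to absorb such steps. But when the server moves a *bounded distance* into increasingly crowded territory, the space-time region in which a new arrival would cause a backward step has bounded expected area. With probability bounded below, it therefore makes no backward step at all before reaching a tight cluster of customers, where it travels very little. A counting argument finishes the proof.

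**What is borrowed.** The description of the waiting customers by a unimodal age profile (Lemma 1) comes from [4, 8], and we reprove it. Starting towards the heavier side resembles the first step of their block construction. The idea that a busy greedy server resembles a polling server goes back to [1].

## 2. Ages

Rescale time so that $\lambda=1$ and $\mathbb ET_1=\rho<1$, and write $v$ for the rescaled speed. Put the time origin at the first arrival. The later customers, recorded as pairs (position, arrival time), form a Poisson process $\Pi$ of unit intensity on $\mathbb T\times(0,\infty)$. We ignore null events, such as ties in distance.

We use the following standard fact.

> **Exploration.** Search a Poisson process through an increasing family of regions whose area is finite and grows continuously from zero. Stop at the first point found, or when the family is exhausted. Given the outcome, the process is still Poisson, with the same intensity, on the region not searched.

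After parametrising the regions by area, this is the strong Markov property of an ordinary Poisson process.

Let $\sigma\le\infty$ be the number of customers served until the system is empty. For $1\le n\le\sigma$, let $X_n$ be the position of the $n$th customer served, $R_n\le\frac12$ the distance travelled to reach that customer, and
$$t_n=\sum_{k=1}^n\Big(\frac{R_k}{v}+T_k\Big)$$
the departure time. Put $R_n=0$ for $n>\sigma$. Let $\mathcal F_n$ be generated by the list $(X_k,T_k)_{k\le n\wedge\sigma}$. Thus $R_n$ and the event $\{n\le\sigma\}$ are $\mathcal F_n$-measurable.

At time $t_n$, for $1\le n<\sigma$, the server finds its next customer by *scanning* the closed ball $B_n$ with centre $X_n$ and radius $R_{n+1}$. Put $t_0=0$ and $B_0=\mathbb T$. For $1\le n\le\sigma$, define the *age* of a point $x$ and the total *mass* by
$$a_n(x)=t_n-\max\{t_k:\ k<n,\ x\in B_k\},\qquad M_n=\int_{\mathbb T}a_n(x)\,dx.$$

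**Lemma 1.** *The following hold on $\{n\le\sigma\}$.*

(a) *Given $\mathcal F_n$, the unserved customers, including those yet to arrive, form a unit Poisson process on $\{(x,t):t>t_n-a_n(x)\}$, independent of $T_{n+1},T_{n+2},\dots$. In particular, $\mathbb P(\sigma=n\mid\mathcal F_n)=e^{-M_n}$.*

(b) *Identify $\mathbb T$ with $[0,1)$ so that $X_n=0$. If $0<x<x'<x''<1$, then $a_n(x')\ge\min\{a_n(x),a_n(x'')\}$.*

*Proof.* Part (a) is clear for $n=1$. The scan at time $t_n$ explores the regions
$$\{(x,t):\ \operatorname{dist}(x,X_n)\le r,\ \ t_n-a_n(x)<t\le t_n\},\qquad 0\le r\le\tfrac12,$$
up to the first point. If it finds one, the region left unexplored is $\{t>t_{n+1}-a_{n+1}(x)\}$. So (a) follows by induction.

For (b), the set $\{a_n\le a_n(x')\}$ has the form $B_k\cup\dots\cup B_{n-1}$. Consecutive scans intersect, so this set is connected. It contains $X_n$ and $x'$, and hence it contains $x$ or $x''$. ∎

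## 3. Reduction to one estimate

**Proposition 2.** *Let $p=\frac1{10}e^{-6-4/v}$. For every integer $K\ge1$ there is $M<\infty$ such that, for all $n$,*
$$\mathbb P\big(R_{n+1}+\dots+R_{n+K}\le2\ \big|\ \mathcal F_n\big)\ge p\qquad\text{on }\{n\le\sigma,\ M_n\ge M\}.$$

What matters is that $p$ does not depend on $K$.

*Proof of the Theorem, assuming Proposition 2.* Choose $K$ with $\rho+3/(pvK)<1$, and take the corresponding $M$. Fix an integer $\ell\ge1$ and put $\nu=\sigma\wedge\ell$.

Call $n$ *good* if $R_{n+1}+\dots+R_{n+K}\le2$. Among any $K$ consecutive indices, the sum of $R_n$ over the good ones is less than $3$: the first good index contributes at most $\frac12$, and the later ones contribute at most $2$ in total. Since $R_n$ is $\mathcal F_n$-measurable, Proposition 2 gives
$$p\,\mathbb E\sum_{n\le\nu}R_n\mathbf 1\{M_n\ge M\}\ \le\ \mathbb E\sum_{n\le\nu}R_n\mathbf 1\{n\text{ good}\}\ \le\ 3\Big(\frac{\mathbb E\nu}K+1\Big).$$
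By Lemma 1(a), $\mathbb E\sum_{n\le\sigma}e^{-M_n}=\mathbb P(\sigma<\infty)\le1$. So the expected number of $n\le\sigma$ with $M_n<M$ is at most $e^M$. Therefore
$$\mathbb E\sum_{n\le\nu}R_n\le\frac{3}{pK}\,\mathbb E\nu+\frac3p+e^M.\tag{1}$$

The time $t_\nu$ has finite mean. It is a stopping time for the arrival process, if we regard all service times as known at time $0$. By optional stopping, the expected number of points of $\Pi$ up to time $t_\nu$ is $\mathbb Et_\nu$. This number is at least $\nu-1$. Also, $T_n$ is independent of $\{n\le\nu\}$. Hence, by (1),
$$\mathbb E\nu-1\le\mathbb Et_\nu=\rho\,\mathbb E\nu+\frac1v\,\mathbb E\sum_{n\le\nu}R_n\le\Big(\rho+\frac3{pvK}\Big)\mathbb E\nu+\frac{3/p+e^M}{v}.$$
By the choice of $K$, this bounds $\mathbb E\nu$, and then $\mathbb Et_\nu$, uniformly in $\ell$. Letting $\ell\to\infty$ gives $\mathbb E\sigma<\infty$ and $\mathbb Et_\sigma<\infty$. Adding the wait for the first arrival, we get $\mathbb E\tau=1+\mathbb Et_\sigma<\infty$. ∎

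## 4. Proof of Proposition 2

Choose $m\ge1$ so large that a Poisson variable of mean $m$ is at least $K$ with probability at least $1-p$. Put
$$L=2^Km,\qquad M=L+m+3.$$
Throughout this section we condition on $\mathcal F_n$ and assume that $n\le\sigma$ and $M_n\ge M$. Translate space and time so that $X_n=0$ and $t_n=0$, and write $a=a_n$. The unserved customers then form a unit Poisson process on $\{(x,t):t>-a(x)\}$.

### Step 1. A direction and a target

Increase $z$ from $0$ until one of $\int_0^za$ and $\int_{-z}^0a$ reaches $2$. After reflecting the circle if necessary,
$$\int_{-z}^0a\ \le\ 2\ =\ \int_0^za.\tag{2}$$

By Lemma 1(b), the set $J=\{x\in(0,1):a(x)\ge L\}$ is an interval. It satisfies $\int_Ja\ge M-L=m+3$. Let $c=\inf J$, and define $b\in J$ by $\int_c^ba=m$. The interval $[c,b]$ is our target. It is short:
$$b-c\le m/L=2^{-K}.\tag{3}$$
For $0<x<c$ we have $a(x)<L\le a(b)$, so Lemma 1(b) gives
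$$a(x')\ge a(x)\qquad\text{whenever }0<x<c\text{ and }x\le x'\le b.\tag{4}$$
Finally, $\int_b^1a\ge3$, so (2) gives $b<1-z$. Thus the arc $[-z,b]$ has length less than $1$, and we treat it as an interval of the real line.

### Step 2. A server that never turns back

We define a polling server using the same customers and service times as the greedy server. Put $x_0=s_0=0$. As long as $k<K$ and $x_k<c$, let $x_{k+1}$ be the position of the leftmost customer in $(x_k,b)$ who has arrived by time $s_k$. If there is none, let $x_{k+1}=b$. Set
$$g_k=x_{k+1}-x_k,\qquad s_{k+1}=s_k+g_k/v+T_{n+k+1}.$$
Let $N$ be the first $k$ for which $k=K$ or $x_k\ge c$. For $k\ge N$, continue these recursions with $g_k=0$. Note that $\sum_kg_k\le b<1$.

Let $\mathcal G_k$ be generated by $(x_j,s_j)_{j\le k}$. Step $k<N$ explores only the region
$$A_k=\{(x,t):\ x_k<x\le x_{k+1},\ -a(x)<t\le s_k\}.$$
In particular, nothing to the right of $x_k$ is explored before step $k$. So for $y\ge0$,
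$$q_k(y):=\mathbb P(g_k>y\mid\mathcal G_k)=\begin{cases}\exp\Big(-\displaystyle\int_{x_k}^{x_k+y}(a(x)+s_k)\,dx\Big)&\text{if }k<N\text{ and }x_k+y<b,\\[6pt]0&\text{otherwise.}\end{cases}$$

### Step 3. The scans seldom reach far back

To make the step from $x_j$ to $x_{j+1}$, a greedy server would have to scan backwards as far as $x_j-g_j$. Let
$$W_k=\max_{j\ge k}\big(x_k-(x_j-g_j)\big)\ \ge0$$
be the greatest distance behind $x_k$ that these scans reach from step $k$ onwards.

**Lemma 3.** *For all $k\ge0$ and $y\ge0$, we have $\mathbb P(W_k>y\mid\mathcal G_k)\le2\,\mathbb P(g_k>y\mid\mathcal G_k)$.*

*Proof.* We first show that, for every $j$ and every $y\ge0$,
$$q_{j+1}(y+g_j)\le q_j(y)\,q_j(g_j).\tag{5}$$
Write $x=x_j$, $g=g_j$ and $f=a+s_j$. We may assume that the left side is positive, so that $j+1<N$, $x+g<c$ and $x+y+2g<b$. Each half of $[x+y,\,x+y+2g]$ is a translate of $[x,x+g]$ to the right. By (4), the integral of $f$ over each half is at least $\int_x^{x+g}f$. Hence
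$$\int_{x+g}^{x+y+2g}f=\int_x^{x+y}f-\int_x^{x+g}f+\int_{x+y}^{x+y+2g}f\ \ge\ \int_x^{x+y}f+\int_x^{x+g}f.$$
Since $s_{j+1}\ge s_j$, this proves (5).

Next, $\mathbb E[q_j(g_j)\mid\mathcal G_j]\le\frac12$, because this is the conditional probability that an independent copy of $g_j$ strictly exceeds $g_j$. Iterating (5) therefore gives, for $j\ge k$,
$$\begin{aligned}\mathbb P(g_j>y+x_j-x_k\mid\mathcal G_k)&=\mathbb E\big[q_j(y+g_k+\dots+g_{j-1})\ \big|\ \mathcal G_k\big]\\&\le q_k(y)\,\mathbb E\Big[\prod_{i=k}^{j-1}q_i(g_i)\ \Big|\ \mathcal G_k\Big]\le2^{-(j-k)}q_k(y).\end{aligned}$$
Summing over $j\ge k$ proves the lemma. ∎

### Step 4. With probability at least $2p$, nobody is found behind

Let $S$ be the union of the region
$$S_0=\{(x,t):\ -z\le x\le0,\ -a(x)<t\le0\}$$
and the rectangles
$$S_k=[x_k-W_k,\ x_k]\times(s_{k-1},s_k],\qquad1\le k<N.$$
By (2), $S_0$ has area at most $2$. The rectangles have total area $Y=\sum_{k\ge1}(s_k-s_{k-1})W_k$.

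The increment $s_k-s_{k-1}$ is $\mathcal G_k$-measurable and is at most $1/v+T_{n+k}$. Integrating Lemma 3 over $y$ gives $\mathbb E[W_k\mid\mathcal G_k]\le2\,\mathbb E[g_k\mid\mathcal G_k]$. Hence
$$\mathbb EY\le2\sum_{k\ge1}\mathbb E\big[(1/v+T_{n+k})\,g_k\big].$$
If the customers and all other service times are fixed, then $g_k$ is a nonincreasing function of $T_{n+k}$: staying longer at $x_k$ can only add customers ahead. A random variable is nonpositively correlated with any bounded nonincreasing function of itself, so $\mathbb E[T_{n+k}\,g_k]\le\rho\,\mathbb Eg_k$. As $\rho<1$ and $\sum_kg_k<1$, we obtain
$$\mathbb EY\le2+2/v.$$

Markov's inequality now gives $\mathbb P(Y>4+4/v)\le\frac12$. Lemma 3 and (2) give $\mathbb P(W_0>z)\le2e^{-2}$. Thus
$$\mathbb P\big(W_0\le z,\ Y\le4+4/v\big)\ge\tfrac12-2e^{-2}>\tfrac15.$$

Let $E$ be the event that $W_0\le z$ and $S$ contains no customer. On $\{W_0\le z\}$, all positions in $S$ lie in $[-z,b]$, because $x_k-W_k\ge-W_0$. Moreover, $S$ is then disjoint from the explored regions. Indeed, $A_j$ lies to the right of $S_k$ if $j\ge k$, and precedes $S_k$ in time if $j<k$.

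The set $S$ is determined by the polling server's path. Given that path, the customers outside $\bigcup_jA_j$ are still Poisson. Therefore
$$\mathbb P(E)\ge\mathbb E\big[e^{-2-Y}\,\mathbf 1\{W_0\le z\}\big]\ge\tfrac15e^{-6-4/v}=2p.$$

### Step 5. The greedy server travels at most 2

Let $F$ be the event that at least $K$ customers are waiting in $(c,b)$ at time $0$. Their number is Poisson with mean $m$, so $\mathbb P(F)\ge1-p$ and $\mathbb P(E\cap F)\ge p$. It remains to show that $R_{n+1}+\dots+R_{n+K}\le2$ on $E\cap F$.

*The greedy server follows the polling server for $N$ steps.* Suppose that it has done so for $j<N$ steps, so that it is at $x_j$ at time $s_j$. Because $F$ holds, $x_{j+1}<b$, and $x_{j+1}$ is the position of the first waiting customer ahead.

Consider any customer $(x,t)$ with $x\in[x_j-g_j,\,x_j]$ and $t\le s_j$. Let $k\le j$ be the least index with $t\le s_k$.

- If $x\le x_k$, then $(x,t)\in S_k$, since $x\ge x_j-g_j\ge x_k-W_k\ge-z$. This is impossible on $E$.
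- If $x>x_k$, then $(x,t)\in A_i$ for some $i$ with $k\le i<j$. So this is the customer at $x_{i+1}$, who has already been served.

Hence the only waiting customer in $[x_j-g_j,\,x_j+g_j]\subset[-z,b]$ is the one at $x_{j+1}$. The greedy server goes there and finishes the service at time $s_{j+1}$. By induction, its first $N$ trips have total length $x_N<1$. If $N=K$, we are done.

*The remaining trips are short.* If $N<K$, then $x_N\in[c,b]$. By (3), the server is within $2^{-K}$ of every point of $[c,b]$. Until $K$ customers have been served, one of the customers provided by $F$ is still waiting in $[c,b]$. So if the server is within $\delta$ of every point of $[c,b]$, its next trip has length at most $\delta$, and it ends within $2\delta$ of every point of $[c,b]$. The remaining $K-N$ trips therefore have total length at most
$$2^{-K}(1+2+\dots+2^{K-1})<1.$$

This proves Proposition 2, and with it the Theorem. ∎
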